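\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\adj}{{\rm adj}\,}
\newcommand{\bw}{{\textstyle\bigwedge}}

\title{Stable birational equivalence of very general Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two very general Fano threefolds, taken in any of the 105 deformation families, are stably birational only if they are birational. More precisely, let $X$ be a very general member of one of the seventeen non-rational families. A smooth Fano threefold $X'$ which is stably birational to $X$ is birational to $X$, provided that $b_3(X')\leq b_3(X)$ or that $X'$ lies in a fixed dense Zariski open subset of its family.
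\end{abstract}

\section{Introduction}

Two complex projective varieties are stably birational if they become birational after taking products with projective spaces. We study this relation among smooth Fano threefolds. These form 105 deformation families \cite{IP}, of which 88 consist of rational varieties. We call the other seventeen families \emph{non-rational}. The stable rationality problem for their very general members was solved by Voisin \cite{Vinv}, Colliot-Th\'el\`ene and Pirutka \cite{CTP}, Beauville \cite{Be6}, Hassett and Tschinkel \cite{HT}, and Engel, de Gaay Fortman and Schreieder \cite{EGS}:

\begin{theo}\label{thirr}
A very general member of a non-rational family of Fano threefolds is not stably rational.
\end{theo}

One may then ask, following Shinder \cite{Sh}, when two such threefolds are stably birational to each other. Voisin recently obtained the following answer for four families.

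\begin{theo}\label{thvoisin} \cite[Theorem 1.3]{V}
A very general cubic threefold, quartic threefold or sextic double solid is isomorphic to every smooth threefold of the same type which is stably birational to it. A very general quartic double solid is stably birational to at most finitely many smooth quartic double solids.
\end{theo}

In this paper we treat all the families, and we allow the two threefolds to belong to different families. We call the following twelve families \emph{basic}. Here $g=b_3/2$, and $m$ is the dimension of the locus of the intermediate Jacobians $J^3(X)$ in $\mathcal{A}_g$. It equals the number of moduli, except for $X_{10}$, which has 22 moduli. In Picard rank $\geq2$ we use the numbering of Mori and Mukai.
\begin{center}
\begin{tabular}{c|l|c|c}
family & general member & $g$ & $m$\\ \hline
$X_2$ & sextic double solid & 52 & 68\\
$X_4$ & quartic threefold & 30 & 45\\
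$V_1$ & sextic in $\PP(1,1,1,2,3)$ & 21 & 34\\
$X_6$ & intersection of a quadric and a cubic in $\PP^5$ & 20 & 34\\
2-2 & double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$ & 20 & 33\\
$X_8$ & intersection of three quadrics in $\PP^6$ & 14 & 27\\
$X_{10}$ & Gushel--Mukai threefold & 10 & 20\\
$V_2$ & quartic double solid & 10 & 19\\
2-6 & divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$ & 9 & 19\\
2-8 & one-nodal quartic double solid, blown up at the node & 9 & 18\\
3-1 & double cover of $(\PP^1)^3$ branched in degree $(2,2,2)$ & 8 & 17\\
$V_3$ & cubic threefold & 5 & 10
\end{tabular}
\end{center}
Every member $X$ of a non-rational family has a birational model $X^\flat$ in a basic family. In the basic families we set $X^\flat=X$. The members of 2-1, 2-3 and 2-5 are blow-ups along an elliptic curve of a threefold $X^\flat$ of type $V_1$, $V_2$ and $V_3$ respectively. Those of 2-11 are blow-ups of a cubic $X^\flat$ along a line. Finally, a prime Fano threefold $X_{14}$ of degree 14 is birational to its associated Pfaffian cubic $X^\flat$. If $X$ is very general, so is $X^\flat$.

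Our main result is the following.

\begin{theo}\label{thmain}
Let $X$ be a very general member of a non-rational family, and let $X'$ be a smooth Fano threefold stably birational to $X$. Assume that one of the following holds:

(i) $b_3(X')\leq b_3(X)$;

(ii) $X'$ belongs to a certain dense Zariski open subset of its own family, which does not depend on $X$.

Then $X'$ is birational to $X$. More precisely, $X'$ belongs to a non-rational family, and either $X'^\flat\cong X^\flat$, or $X$ and $X'$ are Gushel--Mukai threefolds which are period partners or duals.
\end{theo}

Period partners and duals are defined in Section \ref{secGM}. They are birational by \cite{DK1}, so this alternative cannot be removed. In each of the eleven other basic families, a very general member is thus determined, among all members of the family, by its stable birational type. Comparing different families, we obtain:

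\begin{coro}\label{cormain}
One can remove countably many proper closed algebraic subsets from each of the 105 families in such a way that, among the remaining Fano threefolds, stable birational equivalence coincides with birational equivalence.
\end{coro}

\begin{rema}{\rm Some generality is needed. Tschinkel and Zhang \cite{TZ} found smooth cubic threefolds stably birational to $\PP^3$, and these are irrational by \cite{CG}. On the other hand, we do not know whether Theorem \ref{thmain} holds with no assumption on $X'$. The case left open is described in Remark \ref{remopen}.}
\end{rema}

We follow the strategy of \cite{V}: a stable birational equivalence produces an isogeny of intermediate Jacobians, and one concludes by a Torelli theorem up to isogeny. Both steps have to be supplied for the new families. Moreover, three pairs of basic families have the same Betti number and have to be separated. Torelli theorems for isomorphisms of principally polarized intermediate Jacobians are classical for $X_8$ \cite{FS,De1}, $V_2$ \cite{De2} and 2-6 \cite{Ve}, and the fibers of the period map of $X_{10}$ were studied in \cite{DIM}. These results do not apply to isogenies, so we work with infinitesimal variations of Hodge structure, as in \cite{CaG,Do}.

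The paper is organized as follows. In Section \ref{secdiag} we show that the very general member of a basic family has no cohomological decomposition of the diagonal. In Section \ref{secisog} we deduce the existence of an isogeny. Section \ref{sectorelli} proves the Torelli theorem and concludes in case (i). Case (ii) is treated in Section \ref{seclarge}.

\section{Cohomological decompositions of the diagonal}\label{secdiag}

A smooth projective threefold $X$ has a \emph{cohomological decomposition of the diagonal} if
\begin{equation}\label{eqdec}
[\Delta_X]=[X\times x]+[\Gamma]\quad{\rm in}\ H_6(X\times X,\ZZ),
\end{equation}
where $x$ is a point and $\Gamma$ is a cycle supported on $D\times X$, with $D\subsetneq X$ closed. This property is a birational invariant, and it implies ${\rm Tors}\,H^3(X,\ZZ)=0$ (see \cite{Vinv}). The following result strengthens Theorem \ref{thirr}.

\begin{theo}\label{thdiag}
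A very general member of a basic family has no cohomological decomposition of the diagonal.
\end{theo}

We use a variant of Voisin's specialization theorem \cite[Theorem 2.1]{Vinv}, which is stated there for nodes. The proof is hers.

\begin{lemm}\label{lespec}
Let $X_0$ be an integral projective threefold which is a flat limit of members of a basic family. Let $\tau:\widetilde X\to X_0$ be a resolution, with $\widetilde X$ projective and rationally connected, which is an isomorphism over the complement of a closed subset $Z$. Assume that each connected component of $E=\tau^{-1}(Z)$ is a smooth rational surface or a tree of smooth rational curves. If $\widetilde X$ has no cohomological decomposition of the diagonal, then the very general member of the family has none.
\end{lemm}

\begin{proof}
The members satisfying (\ref{eqdec}) form a countable union of closed algebraic subsets. Suppose that all members do. Spreading out the cycles over a finite cover of a curve through $X_0$ and taking limits, we get a relation (\ref{eqdec}) on $X_0$. Restrict it to $(X_0\setminus Z)^2$ and take closures in $\widetilde X\times\widetilde X$. This gives (\ref{eqdec}) on $\widetilde X$, up to a class supported on $E\times\widetilde X\cup\widetilde X\times E$.

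The homology of $E$ is free, concentrated in even degrees and algebraic. In particular $H_5(E\times E,\ZZ)=0$. By Mayer--Vietoris and K\"unneth, the error term is a sum of products of even-dimensional classes of $E$ and of $\widetilde X$. The latter are algebraic by \cite{VIHC}. The error term is therefore the class of a multiple of $\widetilde X\times x$ plus a cycle which does not dominate the first factor. Pushing forward to that factor shows that the multiple is zero. Thus $\widetilde X$ satisfies (\ref{eqdec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdiag}]
For $X_2$, $X_4$, $V_2$ and $V_3$ this is \cite[Theorem 2.7]{V}, the cubic case being due to \cite{EGS}. For 2-8 it is proved in \cite{Vinv}, which treats very general quartic double solids with $k\leq 7$ nodes. We apply Lemma \ref{lespec} to the seven other families.

\emph{The families $X_{10}$, $X_8$, $X_6$.} Let $\widetilde X$ be the blow-up of a very general $X_{14}$ along a general line, conic or point. It is birational to a very general cubic, so it has no decomposition. By \cite{Ta} and \cite[\S\S4.3--4.5]{IP}, its anticanonical model $X_0$ is a small contraction of $\widetilde X$. It is a terminal Gorenstein Fano threefold of Picard rank one, index one and degree $10$, $8$ or $6$ respectively. By \cite{Na,JR}, $X_0$ deforms to a smooth Fano threefold with the same three invariants.

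\emph{The family 2-6.} Let $\widetilde X$ be the blow-up of a very general cubic along two general lines. The two projections define a morphism $\widetilde X\to\PP^2\times\PP^2$. It is birational onto a divisor $X_0$ of bidegree $(2,2)$, and it contracts only the five lines meeting both given lines. The pull-back of $\omega_{X_0}=\OO(-1,-1)$ is $K_{\widetilde X}$. Hence the conductor is trivial and $X_0$ is normal, so $\widetilde X\to X_0$ is a small resolution.

\emph{The families $V_1$, 2-2, 3-1.} We imitate the construction of Artin and Mumford \cite{AM}. (The degeneration of $V_1$ appears in \cite{HT}.) Let $(S,\alpha,\delta)$ be respectively
$$(\PP^2,\OO(1),\OO(2)),\quad(\PP^2,\OO(2),\OO(2)),\quad(\PP^1\times\PP^1,\OO(1,1),\OO(1,1)).$$
Let $a\in H^0(2\alpha)$ define a smooth curve $C$. Let $\eta$ be a $2$-torsion line bundle on $C$, nontrivial in the last two cases. Choose disjoint reduced divisors $Z_1,Z_2\in|\delta_{|C}+\eta|$. There are sections $d_1,d_2,b\in H^0(S,2\delta)$ cutting out $2Z_1$, $2Z_2$, $Z_1+Z_2$ on $C$. After scaling $b$, we have $b^2-ac=d_1d_2$ for some $c\in H^0(4\delta-2\alpha)$. Taking the $d_i$ general in their classes modulo $a$, we may assume by Bertini that the curves $D_i=\{d_i=0\}$ are smooth and meet transversally, away from $C$.

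Consider the double cover $w^2=as^2+2bst+ct^2$ of a $\PP^1$-bundle over $S$. It is a conic bundle with discriminant $D_1\cup D_2$, and its only singularities are nodes over $D_1\cap D_2$. The induced double cover of $D_i$ is given by $\sqrt a$. It is \'etale, and it is trivial only if $Z_i$ is cut out on $D_i$ by a member of $|\alpha|$. In the first case this would put four points of a smooth conic on a line. In the other cases it would force $\eta=0$. Both covers are thus nontrivial. By the criterion of \cite{AM}, the blow-up $\widetilde X$ of the nodes has nonzero torsion in $H^3(\widetilde X,\ZZ)$.

For 2-2 and 3-1, we take for $X_0$ the double cover itself. For $V_1$, we take the sextic $w^2=ay^2+2by+c$ in $\PP(1,1,1,2,3)$. It is obtained by contracting the smooth quadric $\{t=0\}$, which contains none of the nodes.
\end{proof}

\section{Stably birational Fano threefolds}\label{secisog}

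The link with Hodge theory is the following result of Voisin. It applies to smooth Fano threefolds, whose integral cohomology is torsion-free.

\begin{prop}\label{provoisin} \cite[Proposition 3.5]{V}
Let $X$, $X'$ be stably birational smooth projective rationally connected threefolds. If $H^3(X,\ZZ)$ is torsion-free and $X$ has no cohomological decomposition of the diagonal, then $\Hom(J^3(X),J^3(X'))\neq0$.
\end{prop}

In Hodge-theoretic arguments we will replace Gushel--Mukai threefolds by smooth quadric sections of ${\rm Gr}(2,5)$. These fivefolds have the same intermediate Jacobians (see Section \ref{secGM}).

\begin{lemm}\label{lemono}
The monodromy group of a basic family is Zariski dense in ${\rm Sp}(2g)$. Hence the very general $J^3(X)$ is simple and has Picard number one.
\end{lemm}

\begin{proof}
The varieties described in the table (fivefolds in the case of $X_{10}$) are parameterized by the complement of an irreducible hypersurface in an affine space of equations. The general point of this hypersurface gives a variety with one node. The monodromy is thus generated by the transvections along a single orbit of vanishing cycles. These span the rational middle cohomology, because there are no invariant classes. For complete intersections and hypersurfaces, this is Lefschetz's theorem. For double covers, the covering involution is a monodromy transformation and acts as $-1$. We conclude by \cite[5.10, 5.11]{Del}.
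\end{proof}

\begin{coro}\label{coisog}
Let $X$ be very general in a non-rational family, and let $X'$ be a smooth Fano threefold stably birational to $X$. Then $X'$ belongs to a non-rational family, and there is a morphism $\gamma:J^3(X^\flat)\to J^3(X'^\flat)$ with finite kernel. If $b_3(X')\leq b_3(X)$, then $\gamma$ is an isogeny.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{thirr}. The existence of $\gamma$ follows from Theorem \ref{thdiag}, Proposition \ref{provoisin} and Lemma \ref{lemono}. If $b_3(X')\leq b_3(X)$, then $g(X^\flat)\leq g(X'^\flat)\leq g(X)$. Now $g(X)=g(X^\flat)$, except in the families 2-1, 2-3, 2-5, where $g(X)=g(X^\flat)+1$ equals $22$, $11$, $6$. No basic family has one of these three values of $g$.
\end{proof}

For a member $X$ of a family over a smooth base, set $H=H^{2,1}(X)$, or $H=H^{3,2}(X)$ for a fivefold. We denote by
$$T(X)\subset \Sym^2H^*,\qquad I(X)\subset\Sym^2H$$
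the image of the differential of the period map and its annihilator. Unless otherwise stated, the family is the complete one.

\begin{lemm}\label{lespread}
Let $X$ be very general in a basic family, with base $S$. Let $X'$ be any member of a family over a smooth base $S'$, whose period image has dimension $m'$. Let $\gamma$ be a morphism with finite kernel from the intermediate Jacobian of $X$ to that of $X'$.

(a) The triple $(X,X',\gamma)$ moves in an irreducible family along which the periods of $X'$ fill a locus of dimension $\geq m$. In particular $m\leq m'$.

(b) If $\gamma$ is an isogeny, it identifies the two spaces $H$ in such a way that $T(X)\subset T(X')$, that is, $I(X')\subset I(X)$.
\end{lemm}

\begin{proof}
The triples are parameterized by countably many smooth irreducible varieties $Z$. After stratifying, we may assume that each map $Z\to S$ is either smooth or not dominant. As $X$ is very general, our triple lies in some $Z$ which is smooth over $S$. Only countably many principally polarized abelian varieties map with finite kernel to a given abelian variety, and this gives (a). In case (b), $\gamma$ preserves the polarizations up to a scalar by Lemma \ref{lemono}, and it identifies the two rational variations of Hodge structure over $Z$. Thus $T(X)$ is the image of the tangent space of $Z$, and this image lies in $T(X')$.
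\end{proof}

\section{Variational Torelli theorems for the basic families}\label{sectorelli}

This section is devoted to the following statement.

\begin{theo}\label{thtorelli}
Let $X$ be a very general member of a basic family, and let $X'$ be any member of a basic family. Assume that $J^3(X)$ and $J^3(X')$ are isogenous.

(a) If $X$ and $X'$ are in the same family, then they are isomorphic, or they are Gushel--Mukai threefolds which are period partners or duals.

(b) $X$ and $X'$ are in the same family.
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmain}(i) and Corollary \ref{cormain}]
By Corollary \ref{coisog}, Theorem \ref{thtorelli} applies to $X^\flat$ and $X'^\flat$. This proves case (i). For the corollary, there is nothing to prove if both families are rational, and Theorem \ref{thirr} applies if exactly one is. Otherwise we order the two threefolds so that (i) holds.
\end{proof}

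Statement (a) is known for $X_2$, $X_4$ and $V_3$: by \cite[Theorem 4.1]{V}, a very general sextic double solid, quartic or cubic is determined among the smooth ones by the isogeny class of its intermediate Jacobian. To apply this, and in what follows, we use the following observation. The members of the basic families have finite automorphism groups \cite{CPS}. So, outside the case of $X_{10}$, a proper closed subset of the moduli space has dimension $<m$. By Lemma \ref{lespread}(a), \emph{we may then assume in (a) that $X'$ is general}.

We will conclude several times by the Mather--Yau argument (see \cite{Do}). Let a connected linear group with Lie algebra $\mathfrak g$ act on a vector space, and assume that $f,f'\in\mathfrak gf=\mathfrak gf'$. Then $f$ and $f'$ are in the same orbit. Indeed, off a finite set not containing $f$ or $f'$, the line joining them is everywhere tangent to orbits of constant dimension.

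\subsection{Jacobian rings}\label{secjac}

Seven of the families are described by a smooth variety $Y$ of dimension $n$, two line bundles $B$, $L$, and an exact sequence
$$0\to\cT\to\Sigma\stackrel{\epsilon}{\to}B\to0,\qquad{\rm rk}\,\Sigma=n+1.$$
\begin{center}
\begin{tabular}{c|c|c|c}
family & $Y$ & $B$ & $L$\\ \hline
$V_2$ & $\PP^3$ & $\OO(4)$ & $\OO(2)$\\
2-8 & ${\rm Bl}_p\PP^3$ & $-K_Y$ & $-K_Y/2$\\
3-1 & $(\PP^1)^3$ & $\OO(2,2,2)$ & $\OO(1,1,1)$\\
2-6 & $\PP^2\times\PP^2$ & $\OO(2,2)$ & $\OO(1,1)$\\
2-2 & $\PP^1\times\PP^2$ & $\OO(2,4)$ & $\OO(1,3)$\\
$V_1$ & del Pezzo surface of degree 2 & $\OO(6)$ & $\OO(4)$\\
$X_8$ & plane septic & $\OO(7)$ & $\theta(2)$
\end{tabular}
\end{center}
In the first five lines, $f\in H^0(B)$ is the equation of the branch divisor, or of $X$ itself for 2-6. Here $\Sigma$ is the bundle of differential operators of order $\leq1$ on $B$, an extension of $T_Y$ by $\OO_Y$, and $\epsilon(D)=Df$. We call the first four lines the \emph{del Pezzo cases}. In these cases $B=2L$.

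For $V_1$, write $X$ as $w^2=f$, with $f=y^3+a_4(x)y+a_6(x)$ general. Then $Y=\{\partial_yf=0\}\subset\PP(1,1,1,2)$, $\OO(1)=-K_Y$, $\Sigma=\OO(1)^3$, and $\epsilon$ is given by the $\partial f/\partial x_i$.

For a general $X_8$, $Y$ is the discriminant curve of the net of quadrics, $\Sigma=T_{\PP^2|Y}$ and $\cT=T_Y$. The net defines a theta characteristic $\theta$ with $h^0(\theta)=0$, and $(Y,\theta)$ determines the net \cite[Chapitre VI]{Be}.

For a line bundle $E$, let $J_E\subset H^0(E)$ be the image of $H^0(\Sigma(E-B))$, and let $R_E=H^0(E)/J_E$. Let $e\in H^1(\cT(-B))$ be the extension class. In all cases $(n+1)B+K_Y-\det\Sigma=B+2L$, so cup-product with $e^n$ is a linear form
$$\lambda:R_{B+2L}\to H^n(K_Y)=\CC.$$
The Koszul complex of $\epsilon$ and Serre duality give Green's form of Macaulay's theorem \cite{Gr}: the map $R_E\to H^0(B+2L-E)^*$ induced by $\lambda$ is injective as soon as
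\begin{equation}\label{eqgreen}
H^{j-1}(\bw^j\Sigma(E-jB))=0\quad{\rm for}\ 2\leq j\leq n.
\end{equation}

We use the standard description of the infinitesimal variation of Hodge structure (\cite{CaG,Gr}; see \cite{St} for $V_1$, and \cite{Be} for $X_8$, where $J^3(X)$ is the Prym variety of $(Y,\theta(-2))$). One has $H=H^0(Y,L)$, and the deformation given by $\xi\in H^0(B)$ induces, up to a constant, the bilinear form
\begin{equation}\label{eqivhs}
(a,b)\mapsto\lambda(\xi ab).
\end{equation}
For a double cover of $Y$, for instance, $H^{2,1}(X)=H^1(\cT(L-B))$, the section $a$ corresponds to $ea$, and the Kodaira--Spencer class of $\xi$ is $e\xi$.

\begin{lemm}\label{lejac}
We have $T(X)=R_B$. The space $I(X)$ contains the kernel of $\Sym^2H\to R_{2L}$, with equality in the del Pezzo cases and for $X_8$. For 2-6, we have $\dim R_{4L}=1$.
\end{lemm}

\begin{proof}
Condition (\ref{eqgreen}) is empty for $X_8$ and holds for all $E=\OO(k)$ for $V_1$. In the other cases $Y$ is toric, and $\bw^j\Sigma$ is an extension of $\bw^jT_Y$ by $\bw^{j-1}T_Y$. For $E=B$, the groups in (\ref{eqgreen}) are dual to $H^{n-j+1}(\bw^j\Sigma^*(K_Y+(j-1)B))$. Bott vanishing applies unless $n=3$ and $j=2$. In the del Pezzo cases the remaining group is the cokernel of $c_1(B):H^1(\Omega^1_Y)\to H^2(\Omega^2_Y)$, which is zero. For 2-2 it vanishes by K\"unneth. This proves the first two assertions, and shows that $\lambda\neq0$. For 2-6, Bott vanishing also gives (\ref{eqgreen}) for $E=4L$.
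\end{proof}

\subsection{The del Pezzo cases and intersections of three quadrics}\label{secsyz}

In these cases we recover $Y\subset\PP(H^*)$ from the linear syzygies of $I(X)$. We say that a matrix with entries in $H$ is \emph{nondegenerate} if its rows, and also its columns, are linearly independent over $\CC$. The variety $Y$ is the locus where the following nondegenerate matrices have rank one:
\begin{itemize}
\item for $\PP^3$, the symmetric $4\times4$ matrix $(x_ix_j)$, and for ${\rm Bl}_p\PP^3$, its three rows which vanish at $p$;
\item for $\PP^2\times\PP^2$, the $3\times3$ matrix $(x_iy_j)$;
\item for $(\PP^1)^3$, the three $2\times4$ matrices attached to the three factors;
\item for $X_8$, the $3\times7$ matrix of the product $H^0(\OO(1))\otimes H^0(\theta(1))\to H$.
\end{itemize}
The last assertion follows from the resolution $0\to\OO(-2)^7\to\OO(-1)^7\to\theta\to0$ given by the net. In the del Pezzo cases, the $2\times 2$ minors generate the ideal of $Y$.

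Let $X$ be general, and let $Y'\subset\PP(H^*)$ be a variety whose quadratic equations all lie in $I(X)$. We assume that $Y'$ is projectively equivalent to $Y$. For later use, when $X$ is of type 2-8 we also allow $Y'$ to be the cone over the flag threefold $F\subset\PP^7$, which is defined by the minors of a generic traceless $3\times3$ matrix. Let $M$ be one of the matrices defining $Y'$. By Lemma \ref{lejac}, its $2\times 2$ minors $m_\alpha$ restrict to $Y$ as
$$m_{\alpha|Y}=\epsilon(D_\alpha),\qquad D_\alpha\in H^0(\Sigma(2L-B)).$$
The $D_\alpha$ are unique, since $H^0(\cT(2L-B))=0$.

\begin{lemm}\label{lelift}
If $l_\alpha\in H$ and $\sum l_\alpha m_\alpha=0$ in $\Sym^3H$, then $\sum l_\alpha D_\alpha=0$.
\end{lemm}

\begin{proof}
The sum lies in $\Pi:=H^0(\cT(3L-B))$. For $X_8$, we have $\Pi=H^0(\theta(-1))=0$. In the del Pezzo cases, we first show that
\begin{equation}\label{eqker}
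\dim{\rm Ker}\,(\Pi\otimes H\to H^0(\cT(2L)))\leq1.
\end{equation}
By the Koszul complex, $H^0(\bw^2\Sigma(-L))\to\Pi$ is surjective and $H^0(\bw^2\Sigma)\to H^0(\cT(2L))$ is injective, provided that
$$H^{j-2}(\bw^j\Sigma((3-2j)L))=H^{j-3}(\bw^j\Sigma((4-2j)L))=0\quad{\rm for}\ 3\leq j\leq n+1.$$
As $\bw^j\Sigma=\bw^{n+1-j}\Sigma^*((n-1)L)$, Bott vanishing leaves only $H^0(\Sigma^*)$ for $n=3$, and $H^1(\bw^2\Sigma^*)$ and $H^0(\bw^2\Sigma^*(L))$ for $n=4$. The first two vanish by the injectivity of the Lefschetz operator. The last vanishes because $\Omega^1(1,1)$ and $\Omega^2(1,1)$ have no sections.

It is thus enough to bound the kernel of $H^0(\bw^2\Sigma(-L))\otimes H\to H^0(\bw^2\Sigma)$. For $(\PP^1)^3$, the source is zero. For $\PP^3$ and ${\rm Bl}_p\PP^3$, the sections of $\bw^2\Sigma(-L)$ are constant bivectors on $\CC^4$, and the kernel is zero. For $\PP^2\times\PP^2$, they are spanned by the $\partial_{x_i}\wedge\partial_{y_j}$. At each point these satisfy the single relation $\sum x_iy_j\,\partial_{x_i}\wedge\partial_{y_j}=0$. This proves (\ref{eqker}).

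Now $Y'$ is a del Pezzo variety of degree $\geq6$, or a cone over one. Its coordinate ring is Cohen--Macaulay of codimension $\geq4$, and the first three modules of its minimal resolution are generated by vector spaces $F_1,F_2,F_3$ placed in degrees $2,3,4$. For $0\neq\varphi\in F_2^*$, the induced map $F_3\subset F_2\otimes H\to H$ has rank at least two. Indeed, the dual complex is again a minimal resolution, so its differential kills no generator. Hence $d\varphi\neq0$, and an equality $d\varphi=l\psi$ with $l\in H$, $\psi\in F_3^*$ would give $d\psi=0$.

Sending a syzygy to $\sum l_\alpha D_\alpha$ defines a map $\rho:F_2\to\Pi$, and $\rho\otimes{\rm Id}$ maps $F_3$ to the kernel in (\ref{eqker}). So every $\varphi$ which factors through $\rho$ induces a map of rank $\leq1$, and is zero. Thus $\rho=0$.
\end{proof}

From now on we view $M$ as a matrix of sections on $Y$, and its rank is its generic rank on $Y$. For ${\rm Bl}_p\PP^3$, we view it as a matrix of quadrics on $\PP^3$.

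\begin{lemm}\label{lefactor}
Assume that ${\rm rk}\,M\geq2$. Then $m_{\alpha|Y}=s\,n_\alpha$, where $s$ is a fixed section and the $n_\alpha$ are forms of the same degree $k$ on a projective space. In the del Pezzo cases, this space is $\PP^3$ or a factor of $Y$, and $k\leq 1$. For $X_8$ it is $\PP^2$, and $k\leq2$. Moreover, $s^2$ divides the $3\times3$ minors of $M$, and ${\rm rk}\,M\neq2$.
\end{lemm}

\begin{proof}
The syzygies among the $2\times2$ minors of a generic matrix are generated by linear ones. By Lemma \ref{lelift}, at a point $y$ where ${\rm rk}\,M(y)\geq2$ we therefore have $D_\alpha(y)=m_\alpha(y)v$ for some vector $v$. So the $D_\alpha$ are sections $n_\alpha$ of an invertible subsheaf $N\subset\Sigma(2L-B)$, and we take $s=\epsilon_{|N}$.

On $\PP^3$ we have $\Sigma=\OO(1)^4$. So $k\leq1$, and if $k=1$ then $s=\partial_vf$ for some $v\in\CC^4$. On a product of projective spaces, a nontrivial effective $N$ maps nontrivially to $T_Y$. It is then the pull-back of $\OO(1)$ from a factor, or of $T_{\PP^1}$. The latter is excluded, since it would split the Atiyah extension of $\OO_{\PP^1}(2)$. For $X_8$, the $D_\alpha$ extend to sections of $T_{\PP^2}(1)$. The quintics $D_\alpha\wedge D_\beta$ vanish on the septic $Y$, hence on $\PP^2$. So we can take for $N$ a subsheaf $\OO(k)\subset T_{\PP^2}(1)$, and $k\leq2$.

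At the generic point of each component of $\{s=0\}$, some entry of $M$ is a unit. Row and column operations reduce $M$ to a block matrix $(1)\oplus M_1$, with $M_1$ divisible by $s$. This gives the statement on the $3\times3$ minors.

Suppose that ${\rm rk}\,M=2$. Then the matrix $(n_\alpha)=s^{-1}\bw^2M$ has rank one. (For $X_8$ this holds on all of $\PP^2$, as $2k<7$.) Write it as $u\otimes w$, where the vectors of forms $u$ and $w$ are Pl\"ucker coordinates of the column space and of the row space of $M$. By nondegeneracy $w$ is not constant, and neither is $u$ if $M$ has at least three rows. This leaves only the $2\times4$ matrices, with $w$ linear on $\PP^1$, and the $3\times7$ matrix, with $w$ linear on $\PP^2$. But the $2$-planes parameterized by a line, resp. a plane, in a Grassmannian span a space of dimension at most $3$, resp. $4$. This again contradicts nondegeneracy.
\end{proof}

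\begin{proof}[Proof of Theorem \ref{thtorelli}(a) for $V_2$, 2-8, 3-1, 2-6 and $X_8$]
By Lemma \ref{lespread}, the above applies to the variety $Y'$ attached to $X'$. Suppose that ${\rm rk}\,M\geq3$. Dividing the $3\times3$ minors by $s^2$ gives sections of $2N-L$, not all zero. For $\PP^2\times\PP^2$ and for $X_8$, this bundle is $\OO(2k-1,-1)$ up to symmetry, resp. $\theta(2k-6)$, and it has no sections. On $\PP^3$, we get $k=1$, and $\bw^3M$ is $s^2$ times a constant matrix. Then either $M$ has rank $3$ and a constant kernel, or $M$ is invertible of size $4$ and proportional to a constant matrix. Both are absurd.

By Lemma \ref{lefactor}, every matrix defining $Y'$ thus has rank one on $Y$. Hence $Y=Y'$, and $(Y,L)\cong(Y',L')$. A smooth plane septic has a unique plane model, so for $X_8$ we get $(Y,\theta)\cong(Y',\theta')$ and $X\cong X'$. In the del Pezzo cases, $f$ and $f'$ have the same space $J_B=H^0(\Sigma)f$ by Lemma \ref{lejac}, and the Mather--Yau argument applies.
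\end{proof}

\subsection{The families $V_1$ and 2-2}

Here we use symmetrizers, as in \cite{Do}. Set
$$T^{(1)}(X)=\{\varphi:H\to T(X),\ \ \varphi(a)(b)=\varphi(b)(a)\ {\rm in}\ H^*\ \text{for all }a,b\in H\}.$$
This is the space of linear forms on $\Sym^3H$ which vanish on $I(X)\cdot H$. Let $A=B-L$, that is, $\OO(2)$ or $\OO(1,1)$, and let $V=H^0(A)$.

\begin{lemm}\label{lesym}
(a) Multiplication gives an isomorphism $V\cong T^{(1)}(X)$.

(b) Let $V_0$ be $V$ or, in the case 2-2, any hyperplane of $V$. Let $\varphi:V_0\to H$ be a linear map with $a\varphi(b)=b\varphi(a)$ in $R_B$ for all $a,b\in V_0$. Then $\varphi$ is the multiplication by a section of $L-A$.
\end{lemm}

\begin{proof}
We need (\ref{eqgreen}) for $E=3L$, together with
\begin{equation}\label{eqvan}
H^0(\cT(A))=H^0(\Sigma(-A))=H^1(\Sigma(-2A))=0.
\end{equation}
For $V_1$ these are clear, as the $\partial f/\partial x_i$ have no syzygy in degree $<10$. For 2-2, using the Koszul resolution of $\cT$, they follow from the vanishing of
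$$H^1(\bw^2\Sigma(-1,1)),\quad H^2(\bw^3\Sigma(-3,-3)),\quad H^0(\bw^2\Sigma(-1,-3)),$$
$$H^1(\bw^3\Sigma(-3,-7)),\quad H^2(\OO(-3,-8)),\quad H^0(\Sigma(-1,-1)),\quad H^1(\Sigma(-2,-2)).$$
Each of these is zero by the K\"unneth formula, applied to the exterior powers of $T_Y=\OO(2,0)\oplus T_{\PP^2}$.

(a) The variety $Y\subset\PP(H^*)$ is projectively normal, with ideal generated by quadrics. Also $J_{3L}=J_{2L}\cdot H$, since $J_{3L}$ is spanned by multiples of the partial derivatives of $f$. Hence $T^{(1)}(X)\subset R_{3L}^*$, and $V\to R_{3L}^*$ is surjective by (\ref{eqgreen}). The map $V\to T^{(1)}(X)$ is injective because $\dim J_B\leq12<\dim H$.

(b) Let $(a_i)$ be a basis of $V_0$, and write $a_i\varphi(a_j)-a_j\varphi(a_i)=\epsilon(D_{ij})$ with $D_{ij}\in H^0(\Sigma)$. As $H^0(\cT(A))=0$, the $D_{ij}/(a_ia_j)$ form a \v Cech cocycle of $\Sigma(-2A)$ for the open sets $\{a_i\neq0\}$. These cover $Y$, except possibly for one point when $\dim Y=3$. Removing this point changes neither $H^0$ nor $H^1$. By (\ref{eqvan}), we can write $D_{ij}/(a_ia_j)=c_j-c_i$. Each $a_ic_i$ is then a global section of $\Sigma(-A)$, hence is zero. So $D_{ij}=0$, and the $\varphi(a_i)/a_i$ glue to a section of $L-A$.
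\end{proof}

\begin{proof}[Proof of Theorem \ref{thtorelli}(a) for $V_1$ and 2-2]
We have $T(X)=T(X')$ by Lemma \ref{lespread} and equality of dimensions. By Lemma \ref{lesym}, this space determines the products
$$V\otimes H\to R_B,\qquad H^0(L-A)\otimes V\to H.$$
The variety $Y\subset\PP(H^*)$ is the set of linear forms on $H$ which induce a bilinear form of rank one on $H^0(L-A)\otimes V$. This also recovers the map $Y\to\PP(V^*)$. Then $J_B$ is the image in $H^0(B)$ of the kernel of the first product, and we conclude by the Mather--Yau argument. For $V_1$, we apply it to the group of graded automorphisms of $\CC[x_0,x_1,x_2,y]$. Any isomorphism $Y\cong Y'$ comes from this group, and $\mathfrak gf$ is the inverse image of $J_B$ in the space of sextics.
\end{proof}

\subsection{Intersections of a quadric and a cubic}\label{secX6}

Let $X=\{Q=C=0\}$ be smooth, let $S=\CC[x_0,\ldots,x_5]$, and denote partial derivatives by subscripts. Consider the ring
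$$\sR=S[y_1,y_2]/(Q,\ C,\ y_1Q_i+y_2C_i),$$
where $x_i,y_1,y_2$ have bidegrees $(0,1),(1,-2),(1,-3)$. By \cite{Te,Ko}, the infinitesimal variation of Hodge structure of $X$ is the product $\sR_{1,0}\otimes\sR_{1,-1}\to\sR_{2,-1}$. By the infinitesimal Torelli theorem \cite{Fl}, $T(X)=\sR_{1,0}$, of dimension $34$.

Assume now that $Q=\frac12\sum_{i=0}^5x_i^2$. The cubic fivefold $\Phi=tQ-C=0$ has a single singular point $o$, a node, and $X$ is the variety of its lines through $o$. Let $P=S[t]$, let $\mathfrak p=(x_0,\ldots,x_5)$ be the ideal of $o$, and set
$$J=(Q,\ tx_i-C_i),\qquad\sM=\mathfrak p/J.$$
The module $\sM$ has finite length, and it is generated in degree $1$ with relations in degree $2$. It is self-dual \cite{Se}: there are perfect pairings $\beta:\sM_k\times\sM_{7-k}\to\CC$ compatible with the action of $P$. Symmetrizers for such modules are studied by Kim and Tenie \cite{KT}, whose Torelli theorem does not cover cubic fivefolds.

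The substitution $y_1=-t$, $y_2=1$ maps $\sR_{1,-1}$, $\sR_{1,0}$, $\sR_{2,-1}$ onto $\sM_2$, $\sM_3$, $\sM_5$, because $tx_i\equiv C_i$. These maps are isomorphisms, since $\dim\sM_5=\dim\sM_2=20$ and $\dim\sM_3\geq83-49=34$. Note that $H=\sM_2=S_2/\CC Q$.

\begin{lemm}\label{leX6}
(a) Multiplication gives an isomorphism $P_1\cong T^{(1)}(X)$.

(b) The space of maps $\varphi:P_1\to\sM_2$ with $v\varphi(v')=v'\varphi(v)$ for all $v,v'$ is $\sM_1$.

(c) $J_2=\{q\in P_2,\ q\sM_1=0\}$.
\end{lemm}

\begin{proof}
(a) Let $v\in P_1$ kill $\sM_2$. Then it kills $\sM_5$, hence $\sM_1$ by duality. If $v\neq0$, six of the seven quadrics generating $J$ can be taken divisible by $v$. This is absurd, since $J$ defines a point.

It remains to prove that $\dim T^{(1)}(X)\leq7$. An element $\varphi$ is determined by the symmetric trilinear form $\beta(\varphi(a),bb')$, which vanishes on $H\cdot{\rm Ker}\,(\Sym^2H\to\sM_4)$. The polynomials
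$$Q,\quad C,\quad x_iC_j-x_jC_i,\quad\textstyle\sum C_i^2$$
lie in $J$. So $T^{(1)}(X)\subset(R'_6)^*$, where $R'$ is the quotient of $S$ by these polynomials.

The ring $\CC[x,z]/(x_iz_j-x_jz_i,\sum x_i^2,\sum x_iz_i,\sum z_i^2)$ is the coordinate ring of the Segre product of $\PP^1$ and the quadric $\{Q=0\}$. It is Cohen--Macaulay of dimension $6$. Its quotient by the six elements $z_i-C_i$ is $R'$, which is Artinian because $X$ is smooth. These elements thus form a regular sequence. Giving the $z_i$ degree $2$, we find that $R'$ has Hilbert series
$$(1-s^2)^6\sum_kh_k(s^k+\cdots+s^{2k}),\qquad (h_k)=(1,6,20,50,105,196,336,\ldots),$$
where $h_k=\dim (S/Q)_k$. Hence $\dim R'_6=687-6\cdot175+15\cdot26-20=7$.

(b) By duality, this is the exactness of $\bw^2P_1\otimes\sM_4\to P_1\otimes\sM_5\to\sM_6\to0$. It holds because $\sM$ has no generators or relations in degree $6$.

(c) Six general elements $g_1,\ldots,g_6$ of $J_2$ define a reduced finite scheme $\Gamma$. A seventh, $g_0$, vanishes on $\Gamma$ only at $o$. If $q\sM_1=0$, then $qx_i=l_ig_0$ on $\Gamma$ for some linear forms $l_i$. The quadrics $x_il_j-x_jl_i$ vanish on $\Gamma$, so they can be written $\sum_{\nu\geq1}c_{ij}^\nu g_\nu$. As $g_1,\ldots,g_6$ have no linear syzygy, we get $x_ic^\nu_{jk}-x_jc^\nu_{ik}+x_kc^\nu_{ij}=0$. So all the $c^\nu_{ij}$ vanish, and $l_i=cx_i$ for a constant $c$. Now $q-cg_0$ vanishes on $\Gamma\setminus\{o\}$, hence on $\Gamma$ by Cayley--Bacharach. Thus $q\in J_2$.
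\end{proof}

\begin{proof}[Proof of Theorem \ref{thtorelli}(a) for $X_6$]
By Lemma \ref{leX6}, the space $T(X)=T(X')$ determines successively $P_1$, $\sM_1$ and $J_2\subset\Sym^2P_1$. By the Mather--Yau argument, the two nodal cubics are projectively equivalent. Hence $X\cong X'$.
\end{proof}

\subsection{Gushel--Mukai threefolds}\label{secGM}

Let $W=\bw^3\CC^6$, with its symplectic form, and let $G={\rm Gr}(3,6)\subset\PP(W)$. We use the following results of Debarre and Kuznetsov.

A smooth Gushel--Mukai threefold determines a Lagrangian subspace $A\subset W$ with $\PP(A)\cap G=\emptyset$. Two threefolds are \emph{period partners} if their Lagrangians are equivalent under ${\rm GL}(6)$. They are \emph{duals} if one Lagrangian is equivalent to the annihilator $A^\perp\subset W^*$ of the other. In both cases they are birational \cite[\S4]{DK1}.

For a general hyperplane $U\subset\CC^6$, write $W=\bw^2U\oplus\bw^3U\cong\bw^2U\oplus\bw^2U^*$. Then $A$ is the graph $y=q(x)$ of a quadratic form $Q$ on $\bw^2U$, and $Q$ cuts out a smooth fivefold in ${\rm Gr}(2,U)$ \cite[\S3]{DK1}. This fivefold has the same intermediate Jacobian as the threefold. This is \cite[Theorem 1.1]{DK2} for general $A$, and it follows for all $A$ by continuity.

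Let $\ii$ be the ideal of $G$. It is generated by $35$ quadrics. Viewing $x$ and $y$ as skew matrices, these are the Pfaffians ${\rm Pf}_k(x)$ and ${\rm Pf}_k(y)$ and the entries of $xy$. The coordinate ring of $G$ is Gorenstein of dimension $10$, and a basis of $A^\perp$ is a regular sequence in it. Let $\bar\ii$ be the restriction of $\ii$ to $A$. Then $\cA=\Sym A^*/\bar\ii$ is a Gorenstein Artinian algebra with Hilbert function $(1,10,20,10,1)$.

\begin{lemm}\label{leGMivhs}
For the fivefold $X$ attached to $A$, we have $H=A^*$ and $I(X)=\bar\ii_2$.
\end{lemm}

\begin{proof}
We argue as in Section \ref{secjac} (compare \cite{FM}). Let $e\in H^1(T_X(-2))$ be the class of the normal bundle sequence, and let $\lambda:H^0(\OO_X(4))\to H^5(K_X)$ be the product with $e^5$. Bott's theorem gives $H^j(X,\bw^jT_{{\rm Gr}(2,U)}(4-2j))=0$ for $1\leq j\leq5$, so $\lambda\neq0$. The form $\lambda$ vanishes on the ideal generated by the ${\rm Pf}_k(x)$ and by $\mathfrak{gl}(U)Q$. The latter space is spanned by the entries of $xy$, where $y=q(x)$.

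Let $p\in U\cong\bw^4U^*$ be the vector $y\wedge y$, whose coordinates are multiples of the ${\rm Pf}_k(y)$. Contracting $y\wedge y$ with the $i$-th row of $x$ shows that $x_{ij}p_k\equiv x_{ik}p_j$ modulo the entries of $xy$. Modulo these entries, the tensor $x_{ij}p_k$ is thus skew in $i,j$ and symmetric in $j,k$, hence zero. Therefore $\lambda$ vanishes on $\bar\ii_4$, and generates $\cA_4^*$.

By Gorenstein duality, the product with $e^2$ embeds $A^*=H^0(\OO_X(1))$ in $H^2(\bw^2T_X(-3))=H^{3,2}(X)$, which has dimension $10$. The infinitesimal variation is given by (\ref{eqivhs}), and we conclude because the pairing on $\cA_2$ is perfect.
\end{proof}

We now show that $\cA$ determines its extension $G$, by the kind of argument used in the extension theory of canonical curves \cite{Wa}. A vector $w\in W$ defines a homomorphism $\bar\ii\to\cA$ of degree $-1$, which sends $r_{|A}$ to $(\partial_wr)_{|A}$ for $r\in\ii$.

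\begin{lemm}\label{leGMhom}
This gives $W\cong\Hom(\bar\ii,\cA)_{-1}$. Moreover $\Hom(\bar\ii,\cA)_{-2}=0$.
\end{lemm}

\begin{proof}
The quadrics in $\ii_2$ are the components of the moment map $\mu:W\to\mathfrak{sl}_6$. So if $w$ maps to $0$, then $\mathfrak{sl}_6w\subset A$. The only nonzero orbit of dimension $\leq10$ is that of the decomposable vectors, and for these $w\in\mathfrak{sl}_6w$. Since $A$ contains no decomposable vector, $w=0$.

Let $\mathsf C=\ii/\ii^2$. By Gorenstein duality, $\Hom(\bar\ii,\cA)_{-j}$ is dual to $\mathsf C_{4+j}/A^\perp\mathsf C_{3+j}$. We have to bound the dimension of this space by $20$ for $j=1$ and by $0$ for $j=2$.

Let $N$ be the normal bundle of $G$, and let $\Sigma$ be the Atiyah extension of $T_G$ by $\OO_G$. We have an exact sequence
\begin{equation}\label{eqnormal}
0\to\Sigma(-1)\to W\otimes\OO_G\to N(-1)\to0.
\end{equation}
The affine tangent spaces of $G$ are Lagrangian, so $N^*\cong\Sigma(-2)$. By Bott's theorem, the only intermediate cohomology group of a twist of $T_G$ is $H^8(T_G(-6))=\CC$, and the Atiyah class maps it injectively to $H^9(\OO_G(-6))$. Hence the twists of $N^*$ have no intermediate cohomology. Also, for $k\geq3$, $H^0(N^*(k))$ is the sum of two irreducible representations of ${\rm SL}(6)$.

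We claim that $\mathsf C_k=H^0(N^*(k))$ for $k\geq3$. By \cite{Br} (see also \cite[\S6]{LM}), the algebra of highest weight vectors of $\Sym W^*$ is a polynomial ring on generators $f_1,\ldots,f_5$, whose degrees and weights are
$$(1,\omega_3),\quad(2,\omega_1+\omega_5),\quad(3,\omega_3),\quad(4,\omega_2+\omega_4),\quad(4,0).$$
We have $f_2,f_3\in\ii$. We have $f_4,f_5\in\ii^2$, since $f_4$ is a corner $2\times2$ minor of $\mu$ and $f_5={\rm tr}\,\mu^2$. So $\mathsf C_k$ is generated as a representation by $f_1^{k-2}f_2$ and $f_1^{k-3}f_3$, which have different weights. Their images in $H^0(N^*(k))$ are nonzero. Indeed, the secant variety of $G$ is $\PP(W)$, so no quadric or cubic is singular along $G$. This proves the claim.

The Koszul complex of $A^\perp$ is exact on $G$. Tensoring it with $N^*(4+j)$, we get for $j\geq 1$ an injection
$$\mathsf C_{4+j}/A^\perp\mathsf C_{3+j}\hookrightarrow H^9(N^*(j-6))=H^0(N(-j))^*.$$
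By (\ref{eqnormal}), $H^0(N(-1))=W$ and $H^0(N(-2))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtorelli}(a) for $X_{10}$]
By Lemmas \ref{lespread} and \ref{leGMivhs}, there is an isomorphism $A\cong A'$ which identifies the ideals $\bar\ii$ and $\bar\ii'$. By Lemma \ref{leGMhom}, it extends to an isomorphism of the ambient spaces. We can thus view the two Grassmannians in the same $\PP(W)$, with ideals $\ii$, $\ii'$ and with $A=A'$.

Each $\bar r\in\bar\ii_2$ has unique lifts $r\in\ii_2$ and $r'\in\ii'_2$. By construction $(\partial_wr)_{|A}=(\partial_wr')_{|A}$ for all $w$, that is, $r-r'\in\Sym^2A^\perp$. The two affine cones are flat over $W/A$. They are thus two embedded deformations of ${\rm Spec}\,\cA$ which agree to first order. Their difference at second order, which is the map $\bar r\mapsto r-r'$, belongs to $\Hom(\bar\ii,\cA)_{-2}\otimes\Sym^2A^\perp$ by \cite[Theorem 6.2]{Ha}. This space is zero, so $\ii=\ii'$.

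We have found an automorphism of $G$ which takes $A$ to $A'$. As ${\rm Aut}\,G$ is generated by ${\rm PGL}(6)$ and duality, $X$ and $X'$ are period partners or duals.
\end{proof}

\subsection{Different families with the same Betti number}

\begin{proof}[Proof of Theorem \ref{thtorelli}(b)]
Assume that the families differ. We have $g=g'$, and $m\leq m'$ by Lemma \ref{lespread}. So $(X,X')$ is of type $(V_2,X_{10})$, (2-8, 2-6) or (2-2, $X_6$). Here $X'$ need not be general. A smooth member of 2-6 is a divisor in $\PP^2\times\PP^2$ or a double cover of the flag threefold $F$. A smooth member of $X_6$ lies on a quadric of rank $6$ or $5$. This gives four cases.

\emph{1. $X'$ is a Gushel--Mukai threefold or a divisor in $\PP^2\times\PP^2$.} Let $\cA'$ be the quotient of $\Sym H$ by the ideal generated by $I(X')$. The space $\cA'_4$ is one-dimensional, and the pairing $\cA'_2\times\cA'_2\to\cA'_4$ is perfect. This follows from Lemma \ref{leGMivhs} in the first case, and from Lemma \ref{lejac} in the second, where $\cA'_2=R_{2L}$ and $\cA'_4=R_{4L}$. The inclusion $I(X')\subset I(X)$ is strict, since $m<m'$. Hence $I(X)\cdot\Sym^2H=\Sym^4H$. But the nonzero form $\lambda$ attached to $X$ vanishes on $I(X)\cdot\Sym^2H$, a contradiction.

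\emph{2. $X'$ is a double cover of $F$.} We apply Lemma \ref{lespread} to the family of these double covers. Cup-product with $e$ embeds $H^0(F,\OO(1,1))$ in $H$, and (\ref{eqivhs}) holds on this subspace. So $I(X)$ contains the minors of a traceless $3\times3$ matrix $M$ with eight independent entries. We view these entries as quadrics on $\PP^3$ vanishing at $p$, and we use Section \ref{secsyz}.

If ${\rm rk}\,M=1$, then $M=(u_iw_j)$, where $u$ and $w$ are triples of independent linear forms. The relation $\sum u_iw_i=0$ expresses $w$ as the image of $u$ by a skew $3\times3$ matrix. Such a matrix is singular, which is absurd.

So ${\rm rk}\,M=3$ by Lemma \ref{lefactor}. We then have $\adj M=s\Lambda$ and $\det M=cs^2$, where $s=\partial_vf$, $c\in\CC^*$ and $\Lambda$ is a matrix of linear forms. It follows that $\adj\Lambda=cM$ and $\det\Lambda=c^2s$. The scheme $Z$ defined by the $2\times2$ minors of $\Lambda$ contains $p$, and is contained in the singular scheme of the cubic $s$. Since $p$ is a node of $f$, the cubic $\partial_vf$ is singular at $p$ only if $v$ represents $p$. As $f$ is general, this cubic has a single node. So $Z$ is the reduced point $p$.

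The cubic $s$ is not a cone, so $\Lambda$ embeds $\PP^3$ in the $\PP^8$ of matrices. Since ${\rm tr}\,M=0$, the image lies in the smooth quadric $\{{\rm tr}\,{\rm adj}=0\}$. This seven-dimensional quadric also contains the Segre fourfold, which has degree $6$ and hence class $3h^3$. Its intersection number with our $\PP^3$ is $3$. This contradicts the fact that the intersection is the reduced point $Z$.

\emph{3. $X'$ is of type $X_6$ and ${\rm rk}\,Q=6$.} By Lemmas \ref{lesym} and \ref{leX6}, $V=T^{(1)}(X)$ is a hyperplane in $T^{(1)}(X')=P_1$, and $V\sM_2\subset T(X)\neq\sM_3$. But $\sM/V\sM$ is a module of finite length over a polynomial ring in one variable, generated in degree $1$ with relations in degree $2$. It is therefore concentrated in degree $1$, a contradiction.

\emph{4. $X'$ is of type $X_6$ and $Q=\frac12\sum_{i\leq4}x_i^2$.} We apply Lemma \ref{lespread} to the family in which only $C$ varies. Then $T(X)$ is contained in the image of $y_2S_3$ in $\sR_{1,0}$. This image does not contain $y_1x_5^2$, so it equals $T(X)$ for dimension reasons. For $i\leq4$ we have $y_1x_i=-y_2C_i$ in $\sR$. Multiplication by $x_i$ thus defines an element
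$$a_i\in T^{(1)}(X)=H^0(\PP^1\times\PP^2,\OO(1,1)).$$

The $a_i$ are linearly independent. Indeed, $C_5$ contains the monomial $x_5^2$ because $X'$ is smooth. So $\bar S=S/(Q,C_5)$ is free over the domain $\CC[x_0,\ldots,x_4]/(Q)$, and $\dim v\bar S_2=19$ for every nonzero $v\in\langle x_0,\ldots,x_4\rangle$. On the other hand, modulo $(Q,C_5)$, the kernel of $S_3\to\sR_{1,0}$ is spanned by $C$ and its images under $\mathfrak{so}_5\oplus\CC$. So it has dimension at most $12$.

For $i,k\leq4$, let $m_{ik}\in H=H^0(\OO(1,3))$ be the class of $y_2x_ix_k$, which is nonzero. We have $a_im_{jk}=a_jm_{ik}$ in $T(X)$. Lemma \ref{lesym}(b) gives $m_{ik}=a_iu_k$ with $0\neq u_k\in H^0(\OO(0,2))$. By symmetry, $a_i/a_0=u_i/u_0$ is a function on $\PP^2$. The five sections $a_i$ thus remain independent on a general fiber $\{{\rm pt}\}\times\PP^2$. This is absurd, since they restrict to linear forms.
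\end{proof}

\section{Larger Betti number}\label{seclarge}

If $b_3(X')>b_3(X)$, the morphism $\gamma$ of Corollary \ref{coisog} need not be an isogeny. We show that $X'$ then lies in an atypical Hodge locus.

Consider a polarized variation of integral Hodge structure over a smooth irreducible quasi-projective variety $S'$, with period map $\wp$. A special subvariety $Z\subset S'$ is atypical if $\dim\wp(S')-\dim\wp(Z)$ is smaller than the codimension of the Mumford--Tate domain of $Z$ in that of $S'$. We use the following consequence of the geometric Zilber--Pink theorem of Baldi, Klingler and Ullmo.

\begin{theo}\label{thBKU} \cite[Theorem 3.1]{BKU}
If the generic adjoint Mumford--Tate group is simple, then the union of the atypical special subvarieties $Z$ with $\dim\wp(Z)>0$ is not Zariski dense in $S'$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmain}(ii)]
By Lemma \ref{lemono}, Theorem \ref{thBKU} applies to a smooth parameter space $S'$ of each basic family. The open condition in (ii) is that $X'^\flat$ be parameterized by a point outside the Zariski closure of this union. We impose no condition in the rational families.

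Let $(g,m)$ and $(g',m')$ be the invariants of the families of $X^\flat$ and $X'^\flat$. By Corollary \ref{coisog}, $g\leq g'$. If $g=g'$, we conclude by Theorem \ref{thtorelli}. Assume that $g<g'$. By Lemma \ref{lespread}(a), $X'^\flat$ lies in a special subvariety $Z$ with $\dim\wp(Z)\geq m$, along which the intermediate Jacobian has an isogeny factor of dimension $g$. The Mumford--Tate domain of $Z$ has codimension at least $g(g'-g)$ in the Siegel space. The table in the introduction shows that $m'-5g'<m-5g$ whenever $g'>g$. Hence
$$\dim\wp(S')-\dim\wp(Z)\leq m'-m<5(g'-g)\leq g(g'-g).$$
So $Z$ is atypical, which contradicts the assumption on $X'$.
\end{proof}

\begin{rema}\label{remopen}{\rm The only case not decided by these arguments is that where $J^3(X^\flat)$ is a proper isogeny factor of $J^3(X'^\flat)$. Such factors do occur. For example, a smooth quartic $(x_4^2+q)^2=f$, with $q,f\in\CC[x_0,\ldots,x_3]$, is a double cover of the general quartic double solid $w^2=f$. The existence of $\gamma$ alone therefore cannot remove the assumption on $X'$ from Theorem \ref{thmain}.}
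\end{rema}

\end{document}
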